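\documentclass[11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[all]{xy}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\H}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PSL}{\mathrm{PSL}_2(\mathbb{C})}
\newcommand{\orb}{\mathcal{O}}
\newcommand{\Q}{\mathcal{Q}}

\begin{document}

\title{Dehn filling and covers of rigid-cusped orbifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that one-cusped Dehn fillings converge to a hyperbolic $3$-manifold $N$, and that each covers an orbifold with a rigid cusp. Chesebro, DeBlois, Hoffman, Millichap, Mondal and Worden proved that, along a subsequence, these covers all extend a single cover $N\to\Q$. We give a short proof which exhibits $\Q$ directly. Its fundamental group is the set of products $\Gamma E$, where $\Gamma=\pi_1N$ and $E$ is the group of the rigid cusp.
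\end{abstract}

\maketitle

\section{Introduction}

An isometry between two finite covers of a hyperbolic $3$-manifold $M$ need not be the lift of an isometry of $M$. When it is not, it is called a \emph{hidden symmetry}. For knots in $\mathbb{S}^3$, hidden symmetries can be detected at the cusp: Neumann and Reid showed that a hyperbolic knot complement has one exactly when it covers an orbifold with a rigid cusp \cite[Proposition 9.1]{NR}. Examples are scarce. For a long time the only ones known came from the figure-eight knot and the two dodecahedral knots, until DeBlois, Gharagozlou and Hoffman found four more \cite{DGH}. Chesebro, DeBlois and Mondal proposed the following measure of this scarcity.

\begin{conjecture}[\cite{CDM}]\label{conj}
Every set of hyperbolic knot complements with hidden symmetries and uniformly bounded volume is finite.
\end{conjecture}

We say that orbifolds $M_n$ \emph{converge} to $N$ if they are Dehn fillings of $N$ along slopes whose lengths all tend to infinity. A counterexample to Conjecture \ref{conj} would contain a sequence converging to a link complement, so one wants to know what such a limit inherits. The main theorem of \cite{CDHMMW} answers this question. Here is its short form.

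\begin{thm}[{\cite[Theorem 1.3]{CDHMMW}}]\label{short}
Let one-cusped manifolds $M_n$ converge to a finite-volume hyperbolic $3$-manifold $N$ with at least two cusps, and let $\phi_n\colon M_n\to\Q_n$ be covers of rigid-cusped orbifolds. Then $N$ admits a cover $\phi\colon N\to\Q$, where $\Q$ has at least two cusps and exactly one of them is rigid. Along a subsequence, the $\Q_n$ converge to $\Q$ and every $\phi_n$ restricts to $\phi$.
\end{thm}

The full form \cite[Theorem 2.6]{CDHMMW} allows the $M_n$ to be orbifolds and also describes the covers on thick parts. It has been used to exclude two-bridge links \cite{CDHMMW} and many tetrahedral links \cite{Mondal} as limits of counterexamples. The purpose of this note is to give a simpler proof of the full form, which appears below as Theorem \ref{full}.

The original proof builds on work of Hoffman, Millichap and Worden \cite[Propositions 2.6 and 6.2]{HMW}. It shows that long fillings are non-arithmetic, bounds the degree of $\phi_n$ using volume estimates for orbifolds, and compares thick parts at two scales in order to drill the core geodesics out of $\phi_n$. Finiteness results for the orbifolds covered by $N$, and for the covers themselves, then give a constant subsequence.

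Our proof replaces these steps with one observation about the rigid cusp. Write $N=\H^3/\Gamma$ and $M_n=\H^3/\Gamma_n$. Because the cusp of $\Q_n$ is rigid, its group $E$ can be taken independent of $n$. Because $M_n$ has one cusp, the group of $\Q_n$ is the set of products $\Gamma_nE$. That this set is closed under multiplication is expressed by finitely many equations, and these pass to the limit. So $\Gamma E$ is a group, and
\[ \Q=\H^3/\Gamma E. \]
The tools needed are Thurston's Dehn surgery theorem, Mostow--Prasad rigidity and Shimizu's lemma. The Margulis lemma enters only at the end, to restate the conclusion in terms of thick parts.

Several ingredients have precedents. The factorization $\Gamma_nE$ is familiar from the study of knot commensurability. Lemma \ref{cusp} is close to \cite[Corollary 1.4]{CDM}, which shows that the shape of the unfilled cusp covers a rigid Euclidean orbifold. Mondal \cite{Mondal} deduces from Theorem \ref{short} that a rigid wallpaper group preserves a horoball pattern of $N$; here the wallpaper group comes first. Transferring relations between a sequence and its limit is a standard use of strong convergence, as in \cite{JM}. Describing a filling by its kernel is the viewpoint of group-theoretic Dehn filling \cite{GM,Osin}.

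\section{Rigid cusps and limits of covers}

\subsection{Slopes, cores and convergence}\label{background}

As in \cite[\S2.1]{CDHMMW} and \cite{HMW}, orbifolds are orientable. A hyperbolic orbifold is a quotient $\orb=\H^3/\Delta$ by a lattice $\Delta<\PSL$. We use \emph{Mostow--Prasad rigidity} \cite{Prasad} in the following form: every isomorphism between two such lattices is conjugation by an isometry of $\H^3$. In particular, covers between hyperbolic orbifolds may be taken to come from inclusions of lattices.

The stabilizer $\Delta_p$ of a parabolic fixed point $p$ acts on the horospheres at $p$ as a wallpaper group. The cusp is \emph{rigid} if $\Delta_p$ contains a rotation of order at least three. Up to similarity there are just three such groups, with quotients $S^2(3,3,3)$, $S^2(2,4,4)$ and $S^2(2,3,6)$.

A \emph{slope} on a non-rigid cusp is a non-trivial translation in $\Delta_p$, taken up to inversion. It need not be primitive. A \emph{multi-slope} $\alpha$ assigns slopes to some of the non-rigid cusps. We record it as a family of subgroups $A_p<\Delta_p$ with $\delta A_p\delta^{-1}=A_{\delta p}$ for all $\delta\in\Delta$. Here $A_p$ is generated by the slope at $p$, and is trivial if there is none. We write $|\alpha_n|\to\infty$ if the lengths of all the slopes of $\alpha_n$, measured on fixed cusp cross-sections, tend to infinity.

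Choose a $\Delta$-invariant family of disjoint closed horoballs $B_p$. If $A_p\neq1$, take upper half-space coordinates $(z,t)$ in which $B_p=\{t\geq t_0\}$ and $A_p$ is generated by $z\mapsto z+1$. The map
\[ (z,t)\longmapsto\big((t_0/t)\,e^{2\pi i\operatorname{Re}z},\ \operatorname{Im}z\big) \]
identifies $B_p/A_p$ with $D^2\times\R$ minus its \emph{axis} $\{0\}\times\R$. Elements of $\Delta_p$ have the form $z\mapsto\pm z+b$, so the action of $\Delta_p/A_p$ extends over the axis. The quotient of $D^2\times\R$ by this action is the usual orbi-torus or orbi-pillow for the given slope, and its \emph{core} is the image of the axis. Substituting these quotients for the corresponding cusps $B_p/\Delta_p$ produces the Dehn filling $\orb(\alpha)$.

By a \emph{closed geodesic} we mean the image of the axis of a loxodromic element. Its \emph{length} is the least translation length of a loxodromic element with that axis.

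\begin{thm}[Thurston's Dehn surgery theorem]\label{thurston}
Let $\alpha_n$ be multi-slopes on a hyperbolic orbifold $\orb=\H^3/\Delta$, with $|\alpha_n|\to\infty$. For large $n$, the filling $\orb(\alpha_n)$ has a hyperbolic structure $\H^3/\Delta_n$ whose cusps are the unfilled cusps of $\orb$ and in which the cores are closed geodesics.

Suppose also that $\orb$ is a manifold, and let $\rho_n\colon\Delta\to\Delta_n$ be the surjection induced by inclusion. After conjugating each $\Delta_n$ suitably:
\begin{enumerate}[label=(\alph*)]
\item $\rho_n(\gamma)\to\gamma$ for every $\gamma\in\Delta$;
\item every bounded sequence $g_n\in\Delta_n$ has a subsequence of the form $\rho_n(\gamma)$, with $\gamma\in\Delta$ fixed;
\item the lengths of the cores tend to $0$, and for large $n$ all other closed geodesics have length at least some constant $\ell>0$.
\end{enumerate}
\end{thm}

See \cite[\S\S5.8, 5.11]{Th} and \cite[Chapter E]{BeP}, and for orbifolds \cite[Theorem 5.3]{DM} and \cite[Appendix B]{BoP}. Part (b) restates the geometric convergence $\Delta_n\to\Delta$. Indeed, a subsequence of $g_n$ tends to some $\gamma\in\Delta$. Then $\rho_n(\gamma)^{-1}g_n\to1$, and these elements are eventually trivial because the geometric limit is discrete.

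By van Kampen's theorem, $\ker\rho_n$ is generated by the groups $A_p$ of $\alpha_n$. Cusp neighborhoods and thin tubes about the core geodesics lift to simply connected subsets of $\H^3$, so we also have
\begin{equation}\label{kernel}
\ker\rho_n\cap\Delta_p=A_p .
\end{equation}

Finally we recall \emph{Shimizu's lemma} \cite[II.C.5]{Maskit}: if a discrete subgroup of $\PSL$ contains $z\mapsto z+a$ with $a\neq0$, and also a matrix with lower left entry $c\neq0$, then $|ac|\geq1$.

\subsection{The group $\Gamma E$}\label{group}

For the rest of the paper $N=\H^3/\Gamma$ is a cusped manifold and $|\alpha_n|\to\infty$. We assume that each $M_n=N(\alpha_n)=\H^3/\Gamma_n$ has one cusp and covers a rigid-cusped orbifold $\Q_n=\H^3/\Lambda_n$, where $\Gamma_n<\Lambda_n$. Let $\rho_n\colon\Gamma\to\Gamma_n$ be as in Theorem \ref{thurston}.

Pass to a subsequence in which the same cusp of $N$ is always left unfilled. Place this cusp at $\infty$, and put $P=\Gamma_\infty$. Properties (a) and (b) persist if we conjugate $\rho_n$ and $\Lambda_n$ by elements tending to the identity. By (a) the fixed point of $\rho_n(P)$ tends to $\infty$, so after one such conjugation $\rho_n(P)$ is the stabilizer of $\infty$ in $\Gamma_n$.

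\begin{lem}\label{cusp}
After passing to a subsequence and conjugating by elements tending to the identity, the stabilizer of $\infty$ in $\Lambda_n$ is a group $E$ independent of $n$, and $\rho_n$ is the identity on $P$.
\end{lem}

\begin{proof}
The only cusp of $\Q_n$ is rigid. So along a subsequence $(\Lambda_n)_\infty=h_nE_0h_n^{-1}$, where $h_n(z)=a_nz+b_n$ and $E_0$ is a fixed rigid wallpaper group whose shortest translation has length $1$. Precomposing $h_n$ with a translation in $E_0$, we may assume that $|b_n|\leq|a_n|$.

The shortest translation in $(\Lambda_n)_\infty$ has length $|a_n|$. This is bounded above, since $\Lambda_n$ contains the convergent translations $\rho_n(\tau)$ for a fixed $1\neq\tau\in P$. It is bounded away from $0$ by Shimizu's lemma, applied with the convergent matrices $\rho_n(\gamma)$ for a fixed $\gamma\in\Gamma\setminus P$. Hence a subsequence of $h_n$ converges to a similarity $h$. Conjugating by $hh_n^{-1}$ makes $(\Lambda_n)_\infty$ equal to $E=hE_0h^{-1}$.

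For $\tau\in P$, the elements $\rho_n(\tau)$ now lie in the discrete group $E$ and converge to $\tau$, so they eventually equal $\tau$. Apply this to two generators of $P$.
\end{proof}

In particular $\Gamma\cap E=P=\Gamma_n\cap E$. The next proposition is the heart of the proof.

\begin{prop}\label{extend}
After passing to a further subsequence, the set $\Lambda=\Gamma E$ is a lattice containing $\Gamma$, and the formula
\[ \rho_n(\gamma e)=\rho_n(\gamma)\,e\qquad(\gamma\in\Gamma,\ e\in E) \]
extends $\rho_n$ to a surjective homomorphism $\Lambda\to\Lambda_n$ with $\rho_n^{-1}(\Gamma_n)=\Gamma$.
\end{prop}

\begin{proof}
The formula is well defined on the set $\Lambda$, since $\rho_n$ is the identity on $\Gamma\cap E=P$. As $P$ has finite index in $E$, we may write $E=Pe_1\sqcup\dots\sqcup Pe_d$. The groups $\Gamma_n$ and $\Lambda_n$ have the same parabolic fixed points, and $\Gamma_n$ is transitive on them because $M_n$ has one cusp. Therefore
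\[ \Lambda_n=\Gamma_nE=\Gamma_ne_1\sqcup\dots\sqcup\Gamma_ne_d . \]

Let $S=S^{-1}$ be a finite generating set of $\Gamma$. For $s\in S$ and $1\leq i\leq d$, write $e_i\rho_n(s)=g_ne_j$ with $g_n\in\Gamma_n$. Pass to a subsequence on which $j$ is constant. By (a) the $g_n$ are bounded, so by (b) we may assume that $g_n=\rho_n(\gamma')$ for a fixed $\gamma'\in\Gamma$. Letting $n\to\infty$, we obtain both of the equations
\begin{equation}\label{relations}
e_i\,\rho_n(s)=\rho_n(\gamma')\,e_j\qquad\text{and}\qquad e_i\,s=\gamma'e_j .
\end{equation}
Do this for each of the finitely many pairs $(s,i)$.

Every $\lambda\in\Lambda$ has the form $\gamma e_i$. So \eqref{relations} shows that $\lambda s=\gamma\gamma'e_j$ lies in $\Lambda$, and that $\rho_n(\lambda s)=\rho_n(\lambda)\rho_n(s)$. The same two statements hold trivially with $s$ replaced by an element of $E$. By induction on word length, $\Lambda$ is the group generated by $S\cup E$ and $\rho_n$ is a homomorphism on it.

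This group contains $\Gamma$ with index $d$, so it is a lattice. Its image is $\Gamma_nE=\Lambda_n$. Finally, $\rho_n(\gamma e)$ lies in $\Gamma_n$ if and only if $e\in\Gamma_n\cap E=P$, that is, if and only if $\gamma e\in\Gamma$.
\end{proof}

\subsection{From groups to covers}

We can now state and prove the full theorem. The \emph{$\delta$-thin part} of $\orb=\H^3/\Delta$ is the image of the set of points that are moved at most $\delta$ by some infinite-order element of $\Delta$. We write $\orb_{>\delta}$ for its complement. The Margulis lemma provides $\mu>0$ such that, for $\delta<\mu$, the $\delta$-thin part is a disjoint union of horoball neighborhoods of the cusps and round tubes about the closed geodesics of length at most $\delta$; see \cite[\S2]{DM}.

\begin{thm}[{\cite[Theorem 2.6]{CDHMMW}}]\label{full}
Let $N$ be a cusped hyperbolic $3$-manifold, and let $M_n=N(\alpha_n)$ be one-cusped hyperbolic orbifolds with $|\alpha_n|\to\infty$. Let $C_n\subset M_n$ be the union of the core geodesics, and let $\phi_n\colon M_n\to\Q_n$ be covers of rigid-cusped orbifolds. After passing to a subsequence, there is a cover $\phi\colon N\to\Q$ of a hyperbolic orbifold, of degree $d$ say, with the following properties.
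\begin{enumerate}[label=(\roman*)]
\item $\Q$ has exactly one rigid cusp $c$, and exactly one cusp of $N$ lies over $c$. We have $\Q_n\cong\Q(\beta_n)$, where $\beta_n$ fills every cusp except $c$ and $|\beta_n|\to\infty$. The fillings give orbifold homeomorphisms
\[ i_n\colon N\to M_n\setminus C_n,\qquad j_n\colon\Q\to\Q_n\setminus\phi_n(C_n) \]
such that $\phi_n\circ i_n=j_n\circ\phi$.
\item For each sufficiently small $\epsilon>0$ and all sufficiently large $n$, there is a commutative diagram
\[ \xymatrix{ N\ar[r]\ar[d]_{\phi} & (M_n)_{>\epsilon}\ar[d]^{\bar\phi_n}\\ \Q\ar[r] & (\Q_n)_{>\epsilon} } \]
whose rows are homeomorphisms. After $(M_n)_{>\epsilon}$ is identified radially with $\phi_n^{-1}\big((\Q_n)_{>\epsilon/d}\big)$, the map $\bar\phi_n$ is the restriction of $\phi_n$ followed by a homeomorphism $(\Q_n)_{>\epsilon/d}\to(\Q_n)_{>\epsilon}$.
\end{enumerate}
\end{thm}

\begin{remark}
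Part (ii) spells out two points that are implicit in \cite{CDHMMW}. First, the number of initial terms to be discarded depends on $\epsilon$, since for fixed $n$ the thin tubes disappear as $\epsilon\to0$. Second, the radial identification is needed because $\phi_n$ maps $(M_n)_{>\epsilon}$ into, but not onto, $(\Q_n)_{>\epsilon/d}$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{full}]
Take $\Lambda=\Gamma E$ from Proposition \ref{extend}, and let $\phi\colon N\to\Q=\H^3/\Lambda$ be the cover given by $\Gamma<\Lambda$. We have $\Lambda_\infty=PE=E$, so the cusp $c$ of $\Q$ at $\infty$ is rigid. We have $\Lambda\cdot\infty=\Gamma\cdot\infty$, so just one cusp of $N$ lies over $c$.

Fix a large $n$, and let $K$ be the kernel of $\rho_n\colon\Lambda\to\Lambda_n$. By Proposition \ref{extend}, $K$ lies in $\Gamma$. So by \eqref{kernel} the groups recording $\alpha_n$ are $A_p=K\cap\Gamma_p=K\cap\Lambda_p$. Since $K$ is normal in $\Lambda$, it follows that
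\[ \lambda A_p\lambda^{-1}=A_{\lambda p}\qquad\text{for all }\lambda\in\Lambda . \]
If $p$ does not lie over $c$, then $A_p$ is an infinite cyclic group of translations. It is normalized by $\Lambda_p$, which therefore contains no rotation of order greater than two. Thus $c$ is the only rigid cusp of $\Q$, and the same groups $A_p$ record a multi-slope $\beta_n$ on all the other cusps. Its slopes are the same translations as those of $\alpha_n$, so $|\beta_n|\to\infty$.

Choose the horoballs $B_p$ to be $\Lambda$-invariant. The manifold $\H^3/K$ contains the sets $B_p/A_p$. Let $X$ be obtained by adding the missing axis to each of these for which $A_p\neq1$. The group $\Lambda/K$ acts on $X$, and by the definition of Dehn filling
\[ X/(\Gamma/K)=N(\alpha_n)\qquad\text{and}\qquad X/(\Lambda/K)=\Q(\beta_n). \]
The $A_p$ generate $K=\pi_1(\H^3/K)$, so $X$ is simply connected. It is thus the universal cover of $\Q(\beta_n)$.

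By Theorem \ref{thurston} applied to $\Q$, there is a homeomorphism $f\colon X\to\H^3$ that takes the axes to geodesics and conjugates $\Lambda/K$ to a lattice. But $\rho_n$ also identifies $\Lambda/K$ with a lattice, namely $\Lambda_n$. By Mostow--Prasad rigidity, we may compose $f$ with an isometry so that
\[ f(\lambda x)=\rho_n(\lambda)f(x)\qquad\text{for all }\lambda\in\Lambda,\ x\in X . \]
Dividing by $\Gamma/K$ and by $\Lambda/K$, we get orbifold homeomorphisms $N(\alpha_n)\to M_n$ and $\Q(\beta_n)\to\Q_n$. They carry the natural cover $N(\alpha_n)\to\Q(\beta_n)$ to $\phi_n$. The axis at $p$ goes to the unique geodesic preserved by $\rho_n(\Gamma_p)$, so the cores go to $C_n$ and $\phi_n(C_n)$, respectively. Deleting the axes from $X$ leaves $\H^3/K$, whose two quotients are $N$ and $\Q$. This gives $i_n$ and $j_n$, and proves (i).

For (ii), fix $\epsilon<\min(\mu,\ell/d)$. By Theorem \ref{thurston}(c), for large $n$ the cores of $M_n$ are shorter than $\epsilon/d$, and hence so are those of $\Q_n$. Conversely, a loxodromic element of $\Lambda_n$ with translation length at most $\epsilon$ has a power in $\Gamma_n$ with translation length at most $d\epsilon<\ell$, so its axis covers a core. Therefore each of $(M_n)_{>\epsilon}$, $(\Q_n)_{>\epsilon}$ and $(\Q_n)_{>\epsilon/d}$ is the complement of one cusp neighborhood and one tube about each core.

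In slightly larger neighborhoods, reparametrize the distance to the core or the height in the cusp, leaving the other coordinates fixed. This gives homeomorphisms
\[ u\colon M_n\setminus C_n\to(M_n)_{>\epsilon},\qquad v_\delta\colon\Q_n\setminus\phi_n(C_n)\to(\Q_n)_{>\delta}\quad(\delta=\epsilon,\ \epsilon/d). \]
Since $\phi_n$ preserves the radial coordinates, $v_{\epsilon/d}$ lifts to a homeomorphism $w$ from $M_n\setminus C_n$ to $\phi_n^{-1}\big((\Q_n)_{>\epsilon/d}\big)$. Take $u\circ i_n$ and $v_\epsilon\circ j_n$ as the rows of the diagram, and set
\[ \bar\phi_n=\big(v_\epsilon\circ v_{\epsilon/d}^{-1}\big)\circ\phi_n\circ\big(w\circ u^{-1}\big). \]
Then $\bar\phi_n\circ u\circ i_n=v_\epsilon\circ\phi_n\circ i_n=v_\epsilon\circ j_n\circ\phi$, as required.
\end{proof}

Theorem \ref{short} follows from part (i). Indeed, only one cusp of $N$ lies over $c$, so if $N$ has a second cusp then so does $\Q$.

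\end{document}
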